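\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RIGC}{\mathrm{RIGC}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\toinp}{\xrightarrow{\P}}
\newcommand{\toindis}{\xrightarrow{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\smallskip\paragraph*{\textbf{#1}}}

\begin{document}

\title[When does the RIGC converge locally?]{Necessary and sufficient conditions for local convergence of random intersection graphs with communities}
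\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random intersection graph with communities glues prescribed community graphs together by assigning their vertices to individuals uniformly at random. Its local weak limit is known when the membership counts and the community graphs converge in distribution and the mean membership count and mean community size converge as well. We determine exactly when a local weak limit exists, for arbitrary parameters. In particular, communities may be of any size.

Apart from a trivial case, any two of the following imply the third: the membership counts converge in distribution and in mean; the disjoint union of the communities converges locally; the random graph converges locally. We also give a criterion that presupposes none of the three. The proofs use an approximation that is uniform over all parameters, and a cancellation law for the limiting graph. We further prove the conjectured convergence of the global clustering coefficient, and remove the second moment condition from the single-overlap property.
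\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In many networks, connections arise because people belong to common groups, such as households, schools or teams. Random intersection graphs \cite{KSS,Newman} model this by assigning individuals to groups at random and turning each group into a clique. Van der Hofstad, Komj\'athy and Vadon \cite{HKV} replaced the cliques by arbitrary connected graphs, and called the result the \emph{random intersection graph with communities} ($\RIGC$).

The main theorem of \cite{HKV} identifies the local weak limit of this model, in the sense of \cite{AS,BS}. It assumes that the membership counts and the community graphs converge in distribution, and that the mean membership count and the mean community size converge to the finite means of the limits. For cliques, the same theorem had been proved by Kurauskas \cite[Theorem 3.1]{Kur}. Later work, on the giant component \cite{HKV2}, on dynamic versions \cite{MHZ} and on epidemics \cite{KSV}, builds on hypotheses of the same kind.

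These hypotheses leave two questions open. First, they force a typical community vertex to lie in a community of bounded size. This is natural for cliques, but a large community with a sparse internal structure, such as a town, need not create any large neighborhoods. (Large sparse communities are also a feature of the superposition model in \cite{BL}.) Second, the hypotheses are only known to be sufficient. Since the graph does not display its communities, it is not clear what its convergence says about them.

We answer both questions in Theorem~\ref{thm:main}. Community sizes turn out to be irrelevant: what matters is the local limit of the disjoint union of the communities, which may be an infinite graph. The theorem of \cite{HKV} is the case where this limit is finite. In the converse direction, we show that local convergence of the $\RIGC$ forces the membership counts to be uniformly integrable, and that, given the membership law, the local limit of the communities can be recovered from that of the $\RIGC$. For cliques, it follows that the hypotheses of \cite{HKV,Kur} are necessary.

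Our limiting graph is a variant of the free product of graphs \cite{Que,ALS}. It is a known principle that graphs glued in uniformly random position look locally like a free product; see the traffic independence of Male \cite{Male}, the free product of random rooted graphs in \cite[Section 6.6]{BGM}, and the quasi-trees of Hermon, Sly and Sousi \cite{HSS}. The sufficiency half of our theorem is an instance of this principle. To our knowledge, the necessity half, the cancellation law and the uniform bounds behind them are new.

\head{Outline of the paper}
Section~\ref{s:results} contains the model, the results and a discussion. Section~\ref{s:prelim} introduces truncated neighborhoods. In Section~\ref{s:approx} we prove the uniform approximation, and in Section~\ref{s:proofs} we derive the remaining results.

\head{Notational conventions}
We write $\toinp$ and $\toindis$ for convergence in probability and in distribution, and $[N]=\{1,\dots,N\}$. If $D$ is a non-negative integer random variable with $0<\E[D]<\infty$, then $D^\star$ is its size-biased version, $\P(D^\star=k)=k\P(D=k)/\E[D]$, and $\widetilde D=D^\star-1$. Loops contribute two to the degree. Statement numbers in \cite{HKV} refer to the arXiv version.

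\section{Model and results}\label{s:results}

\subsection{Definition of the model}
There are $N_n$ individuals, where $N_n\to\infty$, and individual $v\in[N_n]$ holds $d_v^\ell\ge0$ \emph{tokens}. The \emph{communities} are finite connected simple graphs. Their disjoint union is denoted by $C_n$, and its vertices are called \emph{roles}. The number of roles equals the number of tokens, and is denoted by $h_n$. These parameters are deterministic.

Let $\omega_n$ be a uniformly random bijection from the tokens to the roles. An individual \emph{takes} the roles to which its tokens are sent. The multigraph $\RIGC_n$ on $[N_n]$ has one edge for every edge of $C_n$, joining the individuals that take its endpoints. Thus the degree of an individual is the sum of the degrees of its roles. The \emph{erased} $\RIGC_n$ is obtained by deleting loops and merging parallel edges.

\subsection{Notation and assumptions}

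\head{Local weak convergence}
Let $\mathcal G$ be the space of connected, locally finite rooted multigraphs up to isomorphism, with the local topology. A disconnected rooted graph is identified with the component of its root. We write $B_r(G,o)$ for the rooted subgraph induced by the vertices within distance $r$ of $o$. Probability measures on $\mathcal G$ converge weakly, or are tight, exactly when the laws of $B_r$ have this property for every $r$. Put
\[ \mu_n=\frac1{N_n}\sum_{v\in[N_n]}\delta_{(\RIGC_n,v)}. \]
We say that $\RIGC_n$ converges locally to $\lambda$ \emph{in distribution} if $\E[\mu_n]\to\lambda$ weakly. It converges \emph{in probability} or \emph{almost surely} if $\mu_n(B_r\simeq H)\to\lambda(B_r\simeq H)$ in that sense, for all $r$ and $H$.

\head{The earlier hypotheses}
Let $V_n$ be a uniform individual, independent of $\omega_n$, and let $D_n^\ell=d^\ell_{V_n}$. In \cite[Theorem 2.8]{HKV}, local convergence in probability is proved when all $d_v^\ell\ge1$ and the following hold:
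\begin{enumerate}[\upshape(A)]
\item $D_n^\ell\toindis D^\ell$;
\item $\E[D_n^\ell]\to\E[D^\ell]<\infty$;
\item the law of a uniformly chosen community converges to a law on finite graphs;
\item the mean community size converges to the mean size under that law, which is finite.
\end{enumerate}

\head{Active roles}
One-member communities leave no trace in the graph, so a necessary condition has to ignore them. Call a role \emph{active} if it has a neighbor in $C_n$. Let $D_n$ be the number of active roles taken by $V_n$, and let $p_n$ be its law. Given $D_n^\ell$, the variable $D_n$ is hypergeometric, and $D_n=D_n^\ell$ if there are no one-member communities. Let $\nu_n$ be the law of $C_n$ rooted at a uniform active role. We study the relation between three statements:
\begin{itemize}
\item[(L)] $p_n$ converges weakly to the law $p$ of some $D$, and $\E[D_n]\to\E[D]<\infty$;
\item[(R)] $\nu_n$ converges weakly to a probability measure $\nu$ on $\mathcal G$;
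\item[(G)] $\RIGC_n$ converges locally in distribution.
\end{itemize}

\begin{assumption}[Non-degeneracy]\label{asmp}
$\liminf_{n\to\infty}\P(D_n\ge1)>0$.
\end{assumption}

This assumption loses no generality. Indeed, $\P(D_n\ge1)$ is the probability that $V_n$ has positive degree. So if the assumption fails, then (G) holds if and only if $\P(D_n\ge1)\to0$, and the limit is a single vertex.

\head{The limiting graph}
Call $(p,\nu)$ \emph{admissible} if $p$ is the law of a non-negative integer variable $D$ with $0<\E[D]<\infty$, and $\nu$ is a law on simple graphs in $\mathcal G$ with at least two vertices.

\begin{definition}[The graph $\CP(p,\nu)$]
Start from a root $o$. Take $D$ independent samples from $\nu$ and identify their roots with $o$. At every newly created vertex, attach in the same way an independent number of further samples, distributed as $\widetilde D$. Repeat this indefinitely. Both the resulting rooted graph and its law are denoted by $\CP(p,\nu)$. If $D=0$ almost surely, we let $\CP(p,\nu)$ be a single vertex.
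\end{definition}

This graph is simple and locally finite. When $\nu$ is supported on finite graphs, it is the projected branching process of \cite[Section 5.1]{HKV}.

\subsection{Results}

\head{Local weak convergence}
Our main result is the following characterization.

\begin{theorem}[Characterization of local convergence]\label{thm:main}
Suppose that Assumption~\ref{asmp} holds.
\begin{enumerate}[\upshape(i)]
\item Any two of {\upshape(L), (R), (G)} imply the third, and the local limit is then $\CP(p,\nu)$.
\item {\upshape(G)} holds if and only if $(D_n)$ is uniformly integrable, $(\nu_n)$ is tight, and the law $\CP(p,\nu)$ is the same for all limit points $(p,\nu)$ of $(p_n,\nu_n)$. This law is then the local limit.
\item If, for every limit point $\nu$ of $(\nu_n)$, deleting the root leaves $\nu$-almost surely a connected graph, then {\upshape(G)} holds if and only if both {\upshape(L)} and {\upshape(R)} do.
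\item {\upshape(G)} implies local convergence in probability. If $N_n/\log n\to\infty$, it implies almost sure local convergence, under any coupling of the graphs.
\end{enumerate}
All four statements also hold for the erased $\RIGC_n$, with the same limit.
\end{theorem}

We prove Theorem~\ref{thm:main} in Sections~\ref{ss:mainproof} and~\ref{ss:erased}. The converse implications in (i) come from the next result, proved in Section~\ref{ss:cancel}.

\begin{theorem}[Cancellation law]\label{thm:cancel}
Let $(p,\nu)$ and $(p',\nu')$ be admissible, with $\CP(p,\nu)=\CP(p',\nu')$ in law. Then $p=p'$ if and only if $\nu=\nu'$.
\end{theorem}

We can now say exactly what role each of the earlier hypotheses plays.

\begin{corollary}[The role of (A)--(D)]\label{cor:old}
Suppose that all $d_v^\ell\ge1$ and that there are no one-member communities.
\begin{enumerate}[\upshape(i)]
\item Under {\upshape(A)}, $\RIGC_n$ converges locally if and only if {\upshape(B)} and {\upshape(R)} hold.
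\item {\upshape(C)} and {\upshape(D)} together are equivalent to {\upshape(R)} with $\nu$ supported on finite graphs.
\item If all communities are cliques, then $\RIGC_n$ converges locally if and only if {\upshape(A)--(D)} hold.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} also contains \cite[Theorem 2.8]{HKV} when one-member communities are present. Under (A)--(D), the fraction of active roles has a limit $\theta$. If $\theta=0$, the local limit is a single vertex. If $\theta>0$, then (L) holds with $D\sim\mathrm{Bin}(D^\ell,\theta)$, and (R) holds with a size-biased community conditioned to have at least two members.

\head{Uniform approximation}
The next result needs no convergence of the parameters. For integers $r\ge0$ and $K\ge1$, let
\[ \vol_r(G,o)=\sum_{u\in B_r(G,o)}\deg_G(u),\qquad
B_{r,K}(G,o)=\begin{cases}B_r(G,o)&\text{if }\vol_r(G,o)\le K,\\ \dagger&\text{otherwise,}\end{cases} \]
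where $\dagger$ is a dummy symbol. For laws $\lambda,\lambda'$ on $\mathcal G$, let $\|\lambda-\lambda'\|_{r,K}$ be the total variation distance between the corresponding laws of $B_{r,K}$.

\begin{theorem}[Uniform approximation]\label{thm:approx}
Let $\lambda_n=\CP(p_n,\nu_n)$ and $m=\lceil\log_2(r+1)\rceil$.
\begin{enumerate}[\upshape(i)]
\item Suppose that there are no one-member communities. Let $\Gamma$ be the minimum of $(K+1)^m$ and the largest community size. Then
\begin{equation}\label{eq:tv}
\|\E[\mu_n]-\lambda_n\|_{r,K}\le 6K^2\Gamma/N_n.
\end{equation}
Moreover, for every set $\mathcal A$ and every $t>0$, the variable $X=\mu_n(B_{r,K}\in\mathcal A)$ satisfies
\begin{equation}\label{eq:conc}
\P\bigl(|X-\E[X]|\ge t\bigr)\le2\exp\Bigl(-\frac{t^2N_n}{8K(K+1)^{2m}}\Bigr).
\end{equation}
\item For every $\eps>0$ there are $c_1,c_2>0$, depending only on $r,K,\eps$, such that for all parameters,
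\[ \P\bigl(\|\mu_n-\lambda_n\|_{r,K}>\eps\bigr)\le c_1e^{-c_2N_n}. \]
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:approx} in Section~\ref{s:approx}. For communities of bounded size, \eqref{eq:tv} tends to zero whenever $K=o(\sqrt{N_n})$, whatever the radius, and this range is optimal. For general communities, the exponent $m+2$ of $K$ cannot be lowered below $m-1$. Both claims are verified in Section~\ref{ss:sharp}.

\head{Clustering}
As in \cite{HKV}, triangles in $\RIGC_n$ may be degenerate: a triangle is a set of three edges that form a closed walk. With $\Delta_n$ the number of triangles, the global clustering coefficient is
\[ \mathrm{Cl}_n=3\Delta_n\Big/\sum_{v}\binom{\deg(v)}2. \]
Let $D_n^c$ be the degree of a uniform role in $C_n$, and $\Lambda_n^c$ the number of triangles of $C_n$ containing it. The following was conjectured in \cite[Section 2.3]{HKV}, under (A)--(D) in addition.

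\begin{proposition}[Global clustering]\label{prop:clust}
Suppose that $D_n^\ell\toindis D^\ell$ and $(D_n^c,\Lambda_n^c)\toindis(D^c,\Lambda^c)$, and that the second moments of $D_n^\ell$ and $D_n^c$ converge to the finite second moments of their limits. Let $D^p$ be the sum of $D^\ell$ independent copies of $D^c$, independent of $D^\ell$, and suppose that $\P(D^p\ge2)>0$. Then
\[ \mathrm{Cl}_n\toinp\E[D^\ell]\,\E[\Lambda^c]\Big/\E\Bigl[\binom{D^p}2\Bigr]. \]
\end{proposition}

For locally convergent \emph{simple} graphs, Kurauskas \cite[Section 4]{Kur} proved that the clustering coefficient converges whenever the second moment of the degree does. In a multigraph, triangles can outnumber wedges, so a separate estimate is needed.

\head{The overlapping structure}
Let $\mathcal L_k$ be the set of pairs of distinct communities that share at least $k$ individuals. The asymptotics of $|\mathcal L_1|$ and $|\mathcal L_2|/|\mathcal L_1|$ are found in \cite[Proposition 2.12, Theorem 2.13(iii)]{HKV} when $\E[(D_n^\ell)^2]\to\E[(D^\ell)^2]<\infty$. The case of infinite variance is left open there.

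\begin{proposition}[Overlaps without a second moment]\label{prop:overlap}
Let $S_n=\sum_vd_v^\ell(d_v^\ell-1)$ be positive. Suppose that $\max_vd_v^\ell=o(h_n)$ and that the size of the community of a uniform role is tight; both follow from {\upshape(A)--(D)}. Then
\[ 2|\mathcal L_1|/S_n\toinp1,\qquad|\mathcal L_2|/|\mathcal L_1|\toinp0. \]
\end{proposition}

We prove Propositions~\ref{prop:clust} and~\ref{prop:overlap} in Section~\ref{ss:appl}.

\subsection{Discussion}

\head{Large communities}
Condition (R) allows any locally convergent graph sequence to serve as a community. For example, if all $d_v^\ell=2$ and the only community is a growing two-dimensional torus, then the local limit is the standard Cayley graph of $\mathbb Z^2*\mathbb Z^2$. Community sizes with infinite mean, and mixtures of households with a few communities of linear size, are covered as well. In all these cases the laws of the degree and of the local clustering coefficient converge, since both are functions of $B_1$.

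\head{Why one condition is not enough}
In general, (G) implies neither (L) nor (R). For odd $n$, let all $d_v^\ell=3$ and let the communities be single edges. For even $n$, let all $d_v^\ell=1$ and let $C_n$ be a cubic graph whose girth tends to infinity. Then $\RIGC_n$ converges locally to the $3$-regular tree, while $p_n$ and $\nu_n$ oscillate. So the criterion in Theorem~\ref{thm:main}(ii) cannot be split into one condition on $p_n$ and another on $\nu_n$.

\section{Preliminaries: truncated neighborhoods}\label{s:prelim}

The truncated ball $B_{r,K}$ is a function of $B_{r+1}$, and takes only finitely many values. It suffices for describing local convergence, as we now record.

\begin{lemma}[Truncation]\label{lem:trunc}
A sequence $(\lambda_n)$ of laws on $\mathcal G$ is tight if and only if $\vol_r$ is tight under it for every $r$. It converges weakly to $\lambda$ if and only if $\|\lambda_n-\lambda\|_{r,K}\to0$ for all $r,K$. The second statement also holds for random $\lambda_n$, in probability and almost surely.
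\end{lemma}

\begin{proof}
A bound on $\vol_r$ leaves finitely many possibilities for $B_r$, and $B_{r+1}$ determines $\vol_r$. This gives the first statement. Weak convergence implies convergence of the law of $B_{r,K}$. The converse follows by letting $n\to\infty$ and then $K\to\infty$ in
\[ |\lambda_n(B_r\simeq H)-\lambda(B_r\simeq H)|\le2\|\lambda_n-\lambda\|_{r,K}+\lambda(\vol_r>K).\qedhere \]
\end{proof}

The next lemma replaces all assumptions on maximal degrees and community sizes. It says that no vertex lies in many small balls.

\begin{lemma}[Small balls through a vertex]\label{lem:count}
Let $z$ be a vertex of a locally finite multigraph $G$, let $0\le s\le r$, and let $m=\lceil\log_2(r+1)\rceil$. At most $(K+1)^m$ vertices $v$ satisfy both $z\in B_s(G,v)$ and $\vol_s(G,v)\le K$.
\end{lemma}

\begin{proof}
For such a $v$, take a geodesic $z=z_0,\dots,z_q=v$, where $q\le s$, and set $z_i=v$ for $i>q$. If $i<q$, then $B_i(G,z_i)\subseteq B_s(G,v)$. Hence $\vol_i(G,z_i)\le K$, and the ball $B_{i+1}(G,z_i)$, which contains $z_{2i+1}$, has at most $K+1$ vertices. If $i\ge q$, then $z_{2i+1}=z_i$. So $z_{2i+1}$ lies in a set of at most $K+1$ vertices determined by $i$ and $z_i$: this set is $B_{i+1}(G,z_i)$ if $\vol_i(G,z_i)\le K$, and $\{z_i\}$ otherwise. The sequence $z_0,z_1,z_3,\dots,z_{2^m-1}=v$ therefore has at most $(K+1)^m$ possible values.
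\end{proof}

\section{Uniform approximation of the random intersection graph with communities}\label{s:approx}

In this section we prove Theorem~\ref{thm:approx}. We drop the index $n$ and write $G=\RIGC_n$. In Sections~\ref{ss:coupling} and~\ref{ss:conc}, all roles are active and $h\ge1$.

\subsection{Coupling of neighborhoods}\label{ss:coupling}

\head{Exploring the limiting graph}
We generate $B_{r,K}(\CP(p,\nu))$ from copies of the actual individuals and roles. Start with a copy of the uniform individual $V$, at depth $0$ and with all its tokens \emph{open}. Set a counter $W=0$, and repeat the following steps.
\begin{itemize}
\item \emph{Token step.} If some token is open, close it. Let $k$ be the depth of its holder. Draw a role $j$ uniformly from all $h$ roles. Attach a fresh copy of $B_{r-k}(C,j)$, called a \emph{piece}, by identifying $j$ with the holder. Every other role $j'$ of the piece becomes open, at depth $k+\dist_C(j,j')$. Add to $W$ the \emph{volume} $\vol_{r-k}(C,j)$ of the piece.
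\item \emph{Role step.} If no token is open but some role is, close this role. Draw a token $x$ uniformly from all $h$ tokens. The role becomes a fresh copy of the holder of $x$, at the same depth, whose tokens other than $x$ are open.
\end{itemize}
As soon as $W>K$, stop and output $\dagger$. Otherwise, when nothing is open, output the graph that has been built.

A token step samples from $\nu$, and a role step opens a number of tokens distributed as $\widetilde D$. So the output has the law of $B_{r,K}(\CP(p,\nu))$. Each step corresponds to a different role of a piece, namely its center or the role being closed, and each such role contributes at least $1$ to $W$. Thus at most $K$ steps have been made as long as $W\le K$, and there are at most $K+1$ steps in total.

\head{Clashes}
At a given step, let $A$ be the set of actual roles that have a copy in an earlier piece. Let $A^+$ consist of $A$ and its neighbors in $C$. Then $|A|\le K$ and $|A^+|\le2K$. We say that
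\begin{itemize}
\item a token step \emph{clashes} if $j\in A$, or if the new piece has volume at most $K$ and meets $A^+$;
\item a role step \emph{clashes} if the holder of $x$ has been copied before.
\end{itemize}
By Lemma~\ref{lem:count} applied to $C$, and since a piece lies within one community, each $z\in A^+$ belongs to a new piece of volume at most $K$ for at most $\Gamma$ choices of $j$. Given the past, a token step therefore clashes with probability at most $(K+2K\Gamma)/h$. At a role step no token is open, so the individuals copied so far hold at most $K$ tokens, one for each earlier step. Such a step clashes with probability at most $K/h$. Finally, steps occur only if $d_V^\ell\ge1$, which has probability at most $h/N$. Altogether,
\begin{equation}\label{eq:clash}
\P(\text{some step clashes})\le\frac hN\cdot(K+1)\cdot\frac{3K\Gamma}h\le\frac{6K^2\Gamma}N.
\end{equation}

\head{Building the matching}
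We construct $\omega$ alongside the exploration. Until the first clash, each step closes a token or role whose original is still unpaired. If the object drawn in this step is also unpaired, we pair the two. If it is already paired, then the step clashes, and we use a uniform unpaired object instead. After the first clash, or when the exploration stops, we complete $\omega$ uniformly. Every pairing is uniform among the available choices, so $\omega$ is uniform and independent of $V$.

We claim that, without a clash, the output equals $B_{r,K}(G,V)$.

Suppose first that the output is $\dagger$. Every role in a piece is taken by an individual within distance $r$ of $V$ in $G$. Either the last piece alone has volume greater than $K$, or the pieces are disjoint in $C$ and have total volume greater than $K$. In both cases $\vol_r(G,V)>K$.

Suppose next that the output is a graph. The copied individuals are distinct; call their set $U$. The roles taken by $U$ are exactly those in the pieces. The pieces are disjoint induced subgraphs of $C$, with no edges between them. So the subgraph of $G$ induced by $U$ is the output graph, and the degrees in $U$ add up to $W\le K$. If a role has depth less than $r$, then all its neighbors lie in its piece. Hence individuals of depth less than $r$ have no neighbors outside $U$, and $U$ is the vertex set of $B_r(G,V)$.

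This proves the claim, and \eqref{eq:tv} follows from \eqref{eq:clash}.\qed

\subsection{Concentration}\label{ss:conc}
We use the switching martingale that is standard for the configuration model; see e.g.\ \cite{BR}. Write $G_\omega$ for the graph given by $\omega$. The basic observation is the following.
\begin{itemize}
\item[$(*)$] If $B_{r,K}(G_\omega,v)\ne\dagger$, and $\omega'$ agrees with $\omega$ on the tokens of all individuals in $B_r(G_\omega,v)$, then $B_{r,K}(G_{\omega'},v)=B_{r,K}(G_\omega,v)$.
\end{itemize}
Indeed, these individuals keep their degrees and the edges among them, and those at distance less than $r$ from $v$ have no other edges.

Let $F(\omega)=NX$. An individual in a ball of volume at most $K$ holds at most $K$ tokens. By $(*)$, $F$ therefore depends only on the roles assigned to such individuals. This involves at most $KN$ tokens.

Now let $\omega'$ arise from $\omega$ by exchanging two roles, taken by $u$ and $w$. By $(*)$, the truncated ball of $v$ can change only if, in $G_\omega$ or in $G_{\omega'}$, it differs from $\dagger$ and contains $u$ or $w$. Lemma~\ref{lem:count} gives $|F(\omega)-F(\omega')|\le c:=4(K+1)^m$.

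Reveal the roles of the relevant tokens one at a time. If $j$ and $j'$ are two possible values of the next role, then exchanging $j$ and $j'$ is a bijection between the two sets of consistent matchings. So, given the past, each increment of the Doob martingale of $F$ lies in an interval of length $c$. For a martingale with at most $s$ such increments, the Azuma--Hoeffding inequality \cite{McD} states that $\P(|F-\E[F]|\ge a)\le2\exp(-2a^2/(sc^2))$. Taking $s=KN$ and $a=tN$ gives \eqref{eq:conc}.\qed

\subsection{One-member communities}\label{ss:single}
We now prove Theorem~\ref{thm:approx}(ii). We may assume that some role is active. Let $T$ be the set of tokens sent to active roles. Let $d_v^T$ be the number of tokens of $v$ in $T$, and let $p^T$ be the empirical law of $(d_v^T)_v$. Given $T$, the graph $G$ is an $\RIGC$ with token counts $d_v^T$ and without one-member communities. Part (i) and a union bound over the finitely many sets $\mathcal A$ give
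\begin{equation}\label{eq:givenT}
\P\bigl(\|\mu-\CP(p^T,\nu)\|_{r,K}>\eps/2\bigr)\le c_1'e^{-c_2'N},
\end{equation}
with constants depending only on $r,K,\eps$. Small values of $N$ are absorbed into $c_1'$.

We have $\E[p^T]=p$, and $p^T$ and $p$ have the same mean $\bar d$, the number of active roles divided by $N$. Put $\delta=\sum_{k=0}^K|p^T(k)-p(k)|$. We claim that
\begin{equation}\label{eq:perturb}
\|\CP(p^T,\nu)-\CP(p,\nu)\|_{r,K}\le(1+K^2)\delta.
\end{equation}
To see this, explore both graphs as in Section~\ref{ss:coupling}, sampling the pieces from $\nu$ and the numbers of tokens from the respective laws. An individual with more than $K$ tokens forces the output $\dagger$, so only token counts truncated at $K+1$ matter. At the root, these can be coupled with failure probability at most $\delta$. At a role step, the size-biased counts can be coupled with failure probability at most $K\delta/\bar d$. There are at most $K$ role steps, and none unless the root has a token, which has probability at most $\bar d$. This proves \eqref{eq:perturb}.

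Finally, $T$ is a uniform subset of fixed size, so the indicators of its elements are negatively associated. The same is then true of the indicators of the events $\{d_v^T\ge k\}$, $v\in[N]$, which are increasing functions of disjoint groups of these variables \cite{JP}. Hoeffding's inequality holds for negatively associated variables \cite{DR}, so
\[ \P\bigl(|p^T([k,\infty))-p([k,\infty))|\ge t\bigr)\le2e^{-2Nt^2}. \]
Using this for $k\le K+1$ shows that $(1+K^2)\delta\le\eps/2$, except with exponentially small probability. Together with \eqref{eq:givenT} and \eqref{eq:perturb}, this completes the proof of Theorem~\ref{thm:approx}.\qed

\subsection{Sharpness}\label{ss:sharp}

\head{Bounded communities}
Let all $d_v^\ell=3$ and let all communities be single edges, so that $\CP(p,\nu)$ is the $3$-regular tree. Let $b\ge4$ be the number of vertices in its $r$-ball, and let $K=3b$. Reveal the edges around $V$ in breadth-first order. While the $i$ vertices found so far form a tree, the next edge closes a cycle with probability at least $(i+1)/(3N)$. So $B_r(G,V)$ is the correct tree with probability at most $\exp(-b^2/(6N))$. The left-hand side of \eqref{eq:tv} is thus at least $1-\exp(-K^2/(54N))$.

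\head{General communities}
Fix $m\ge2$ and $r=2^m-1$, and let $b\to\infty$. Let $C$ be a single tree with levels $0,\dots,r$. Vertices at levels $2^i-1$, for $0\le i<m$, have $b$ children, and all other vertices at levels less than $r$ have one child. Give two tokens to $\lfloor h/b\rfloor$ individuals and one token to the others. Then $N\asymp h\asymp b^m$, and a fraction of the roles bounded away from zero are leaves.

A path of length at most $r$ that starts at a leaf and climbs to level $i$ cannot descend beyond level $2i$. At most one of the levels $i,\dots,2i$ branches. Hence $\vol_r(C,j)=O(b)$ for every leaf $j$. With probability of order $1/b$, the individual $V$ takes two leaves below different children of the top vertex, and the $O(b)$ other roles within distance $r$ of these leaves go to individuals with one token. In that case $B_r(G,V)$ has volume $O(b)$ and contains a cycle, whereas $\CP(p,\nu)$ is a tree. For $K$ a large constant multiple of $b$, the left-hand side of \eqref{eq:tv} is therefore at least of order $1/b\asymp K^{m-1}/N$. We have not determined the optimal exponent between $m-1$ and $m+2$.

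\section{Proof of the results on local convergence and their consequences}\label{s:proofs}

\subsection{Continuity and tightness}
Let $\mathcal M$ be the countable set of finite simple graphs in $\mathcal G$. For $H,H'\in\mathcal M$, let $H\vee H'$ be the graph obtained by identifying their roots.

Fix an admissible pair $(p,\nu)$, and let $H_r$ be the $r$-ball of a sample from $\nu$. Let $X_r$ be the $r$-ball of the graph that is built like $\CP(p,\nu)$, but with exactly one sample attached to the root. With independent copies $X_r^{(i)}$ of $X_r$,
\begin{equation}\label{eq:rec}
B_r(\CP(p,\nu))\overset d=\bigvee_{i=1}^DX_r^{(i)},\qquad\text{and we put}\qquad Y_r=\bigvee_{i=1}^{\widetilde D}X_r^{(i)}.
\end{equation}
Moreover, $X_r$ is obtained from $H_r$ by attaching an independent copy of $Y_{r-k}$ at each vertex at distance $k$ from the root, for $1\le k\le r-1$.

\begin{lemma}[Continuity and tightness]\label{lem:tight}
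Suppose that Assumption~\ref{asmp} holds, and let $\lambda_n=\CP(p_n,\nu_n)$.
\begin{enumerate}[\upshape(i)]
\item Under {\upshape(L)} and {\upshape(R)}, the pair $(p,\nu)$ is admissible and $\lambda_n\to\CP(p,\nu)$.
\item $(\lambda_n)$ is tight if and only if $(D_n)$ is uniformly integrable and $(\nu_n)$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assumption~\ref{asmp} gives $\E[D]>0$. Being simple and having at least two vertices are preserved under local limits, so $(p,\nu)$ is admissible. The laws of $D_n$, $\widetilde D_n$ and $H_r$ live on countable sets and converge pointwise to probability measures, hence in total variation. Each graph in the recursion above is a function of almost surely finitely many independent inputs. By induction on $r$, the laws of $X_r$, $Y_r$ and $B_r$ converge.

(ii) If $(D_n)$ is uniformly integrable and $(\nu_n)$ is tight, then every subsequence has a further subsequence satisfying (L) and (R). So $(\lambda_n)$ is tight by (i).

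For the converse, suppose that a sample is attached to the root. This sample is a subgraph of $\CP(p_n,\nu_n)$. It also contains a neighbor of the root, whose degree is at least one plus an independent copy of $\widetilde D_n$. Therefore
\[ \lambda_n(\vol_r>K)\ge\P(D_n\ge1)\,\nu_n(\vol_r>K),\qquad\lambda_n(\vol_1>K)\ge\P(D_n\ge1)\,\P(D_n^\star>K). \]
By Lemma~\ref{lem:trunc} and Assumption~\ref{asmp}, tightness of $(\lambda_n)$ implies that of $(\nu_n)$ and $(D_n^\star)$. Choose $K_0$ with $\P(D_n^\star\le K_0)\ge1/2$ for all large $n$. Then $\E[D_n]\le2\E[D_n;D_n\le K_0]\le2K_0$. Consequently $\E[D_n;D_n>K]\le2K_0\P(D_n^\star>K)$, which proves uniform integrability.
\end{proof}

\subsection{The cancellation law}\label{ss:cancel}
Call $b\in\mathcal M$ a \emph{branch} if deleting its root leaves a non-empty connected graph. Every $H\in\mathcal M$ is uniquely a $\vee$-sum of branches; let $n_b(H)$ be the multiplicity of $b$ in this sum. Given numbers $s_b\in(0,1]$, we call
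\[ \chi(H)=\prod_bs_b^{n_b(H)} \]
a \emph{character}. Characters are positive and satisfy $\chi(H\vee H')=\chi(H)\chi(H')$. A finite measure on $\mathcal M^q$ is determined by the integrals of the functions $\chi_1(H_1)\cdots\chi_q(H_q)$, because these integrals include the joint generating function of any finite set of multiplicities.

For $k\ge1$ and a random $Y\in\mathcal M$, let $Q_{k,Y}$ be the operation that attaches an independent copy of $Y$ at every vertex at distance $k$ from the root.

\begin{lemma}[Undoing one layer]\label{lem:layer}
Given $k$ and the law of $Y$, the law of a random $H\in\mathcal M$ is determined by the law of $Q_{k,Y}(H)$.
\end{lemma}

\begin{proof}
Let $\partial_k(H)$ be the set of vertices at distance $k$ from the root. For $u\in\partial_k(H)$, let $H_u$ be the graph, rooted at $u$, induced by $u$ and the components of $H-u$ that do not contain the root of $H$. Every geodesic from the root to a vertex of $H_u$ passes through $u$. So the vertices of $H_u-u$ are at distance greater than $k$, and the graphs $H_u$ are disjoint. Deleting all the graphs $H_u-u$ leaves a rooted graph that we call the \emph{core} of $H$. We recover $H$ by attaching each $H_u$ to the core at $u$. The operation $Q_{k,Y}$ keeps the core and replaces $H_u$ by $H_u\vee Y^{(u)}$, with independent copies $Y^{(u)}$ of $Y$.

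Fix a representative $F$ of each isomorphism class of cores. On the event $\mathcal E_F$ that the core is isomorphic to $F$, identify it with $F$ by a uniformly chosen rooted isomorphism. For any characters $(\chi_u)_{u\in\partial_k(F)}$,
\[ \E\Bigl[\prod_u\chi_u(H_u\vee Y^{(u)});\,\mathcal E_F\Bigr]=\E\Bigl[\prod_u\chi_u(H_u);\,\mathcal E_F\Bigr]\prod_u\E[\chi_u(Y)]. \]
The left-hand side is determined by the law of $Q_{k,Y}(H)$, and the last product is known and positive. Hence the first factor on the right is determined, for all $F$ and all characters. This determines the joint law of the core and $(H_u)_u$, and so the law of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
Let $g(s)=\E[s^D]$. This function is strictly increasing on $[0,1]$.

We first recover $p$ from $\nu$ and $\CP(p,\nu)$. Let $f$ be the generating function of the root degree under $\nu$. This degree is at least $1$, so $f$ maps $[0,1]$ onto $[0,1]$. The root degree of $\CP(p,\nu)$ has generating function $g\circ f$, which thus determines $g$.

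We next recover $\nu$ from $p$ and $\CP(p,\nu)$. By \eqref{eq:rec}, for every character $\chi$,
\[ \E[\chi(B_r(\CP(p,\nu)))]=g\bigl(\E[\chi(X_r)]\bigr). \]
As $g$ is injective, the law of $X_r$ is determined for every $r$, and hence so is the law of $Y_r$. Now observe that
\[ X_r\overset d=Q_{1,Y_{r-1}}\circ Q_{2,Y_{r-2}}\circ\dots\circ Q_{r-1,Y_1}(H_r). \]
The order matters here. The deepest layer is treated first, so when layer $k$ is treated, all vertices added earlier are at distance greater than $k$. Applying Lemma~\ref{lem:layer} $r-1$ times determines the law of $H_r$. Since $r$ is arbitrary, $\nu$ is determined.
\end{proof}

\subsection{The characterization of local convergence}\label{ss:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for the multigraph]
By Theorem~\ref{thm:approx}(ii), for all $r$ and $K$, the distance $\|\mu_n-\lambda_n\|_{r,K}$ tends to zero in probability and in mean. If $N_n/\log n\to\infty$, it does so almost surely, by the Borel--Cantelli lemma. By Lemma~\ref{lem:trunc}, (G) holds with limit $\lambda$ if and only if $\lambda_n\to\lambda$, and (iv) follows.

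If $\lambda_n\to\lambda$, then Lemma~\ref{lem:tight}(ii) shows that $(D_n)$ is uniformly integrable and $(\nu_n)$ is tight. Whenever these two properties hold, every subsequence has a further subsequence satisfying (L) and (R). By Lemma~\ref{lem:tight}(i), $(\lambda_n)$ is then relatively compact, and its limit points are exactly the laws $\CP(p,\nu)$ with $(p,\nu)$ a limit point of $(p_n,\nu_n)$. This proves (ii).

For (i), Lemma~\ref{lem:tight}(i) shows that (L) and (R) imply (G). Now assume (G). By (ii), all limit points $(p,\nu)$ give the same law $\CP(p,\nu)$. Under (L) they share $p$, so by Theorem~\ref{thm:cancel} they share $\nu$, and (R) follows by tightness. Under (R) they share $\nu$, hence $p$, and (L) follows by uniform integrability.

For (iii), assume (G) with limit $\lambda$, and let $(p,\nu)$ be any limit point. Deleting the root of $\CP(p,\nu)$ leaves exactly $D$ components. So $\lambda$ determines $p$, and (L) holds. Then (R) holds by (i).
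\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:old}]
Here $D_n=D_n^\ell\ge1$, so Assumption~\ref{asmp} holds, and (L) is the conjunction of (A) and (B). Under (A), uniform integrability is equivalent to (B). So (i) follows from Theorem~\ref{thm:main}(i) and (ii).

For (ii), let $\rho_n(H)$ be the fraction of communities isomorphic to $H$, and let $a_n$ be the mean community size. Under $\nu_n$, the graph is isomorphic to $H$ with probability $|H|\rho_n(H)/a_n$, and its root is uniform. Under (C) and (D), these probabilities converge to limits that sum to one. This gives (R) with $\nu$ supported on finite graphs. Conversely, (R) with such a $\nu$ means that these probabilities converge in total variation. Then $1/a_n$, which is the $\nu_n$-expectation of the inverse size, converges to a positive limit. Solving for $\rho_n(H)$ gives (C) and (D).

For (iii), every limit point of $(\nu_n)$ is supported on locally finite cliques, hence on finite cliques. Now apply Theorem~\ref{thm:main}(iii) and part (ii).
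\end{proof}

\subsection{The erased graph}\label{ss:erased}
Write $G_n^e$ for the erased graph. The point to rule out is that erasure hides large degrees.

\begin{lemma}[Erasure does not create tightness]\label{lem:erase}
Under Assumption~\ref{asmp}, if the laws of $(G_n^e,V_n)$ are tight, then so is $(\E[\mu_n])$.
\end{lemma}

\begin{proof}
Condition on the set $T$ of Section~\ref{ss:single}, and discard all other tokens and the inactive roles. Let $h$ be the number of remaining roles and $d_v$ the number of remaining tokens of $v$. Since $h/N=\E[D_n]\ge\P(D_n\ge1)$, we have $h\to\infty$. Fix $r$ and an integer $\kappa\ge1$. Constants below may depend on both.

Fix a neighbor $\pi(j)$ of each role $j$. Call a role $z$ \emph{heavy} if $|\pi^{-1}(z)|>h/\sqrt N$. Call an individual heavy if it takes a heavy role or holds more than $h/\sqrt N$ tokens. There are at most $2\sqrt N$ heavy individuals. Call $v$ \emph{exceptional} if it has degree greater than $2\kappa^2$ in $\RIGC_n$, degree less than $\kappa$ in $G_n^e$, and no heavy individual within distance $1$. We claim that each $v$ is exceptional with probability $O(N^{-1/2})$.

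Reveal the set $A$ of roles of the first $\min\{d_v,\kappa\}$ tokens of $v$. We look for a set $U$ of $\kappa$ roles outside $A$, each adjacent to $A$.
\begin{itemize}
\item If $d_v<\kappa$ and $\deg(v)>2\kappa^2$, then some role in $A$ has more than $2\kappa$ neighbors. Choose $U$ among them.
\item If $d_v\ge\kappa$, try $U=\pi(A)$. We may assume that it contains no heavy role, since otherwise $v$ is not exceptional. For the roles $j,j'$ of two distinct tokens, the probability that $\pi(j)$ is not heavy and lies in $\{j',\pi(j')\}$ is at most $2(h/\sqrt N)/(h-1)$. So this choice fails with probability $O(N^{-1/2})$.
\end{itemize}
Now reveal, one at a time, the individuals that take the roles in $U$. The probability that one of them holds at most $h/\sqrt N$ tokens and coincides with $v$ or with an earlier one is at most $\kappa^2(h/\sqrt N)/(h-2\kappa)$. Outside this event, $v$ has $\kappa$ distinct neighbors or is within distance $1$ of a heavy individual. This proves the claim.

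The set $Z$ of heavy or exceptional individuals thus has expected size $O(\sqrt N)$. Suppose that $\vol_{r+1}(G_n^e,v)<\kappa$. If $B_{r+1}(G_n^e,v)$ avoids $Z$, then each of the at most $\kappa$ individuals within distance $r$ of $v$ has degree at most $2\kappa^2$ in $\RIGC_n$. By Lemma~\ref{lem:count} applied to $G_n^e$, this ball meets $Z$ for only $O(|Z|)$ such $v$. Therefore
\[ \P\bigl(\vol_r(\RIGC_n,V_n)>2\kappa^3\bigr)\le\P\bigl(\vol_{r+1}(G_n^e,V_n)\ge\kappa\bigr)+O(N^{-1/2}), \]
and Lemma~\ref{lem:trunc} finishes the proof.
\end{proof}

Erasure is a continuous map on $\mathcal G$ that fixes simple graphs. If $\RIGC_n$ converges locally, then its limit is simple, so $G_n^e$ converges to the same limit in the same sense. Conversely, suppose that $G_n^e$ converges locally in distribution. By Lemma~\ref{lem:erase}, $(\E[\mu_n])$ is tight. Its limit points are of the form $\CP(p,\nu)$, hence simple, so they all equal the limit of $G_n^e$. Thus (G) holds. This completes the proof of Theorem~\ref{thm:main}.\qed

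\subsection{Clustering and overlaps}\label{ss:appl}

\begin{proof}[Proof of Proposition~\ref{prop:clust}]
The assumptions give $h_n/N_n\to\E[D^\ell]\in(0,\infty)$ and $S_n=O(h_n)$. They also give $\sum_jd_j^2=O(h_n)$, where $d_j$ is the degree of the role $j$ in $C_n$.

\emph{The denominator.} The degree of $V_n$ is a sum of $D_n^\ell$ role degrees sampled without replacement. So it converges in distribution to $D^p$, and
\[ \E\Bigl[\binom{\deg(V_n)}2\Bigr]=\E[D_n^\ell]\,\E\Bigl[\binom{D_n^c}2\Bigr]+\E\Bigl[\binom{D_n^\ell}2\Bigr]\frac{h_n\E[D_n^c]^2-\E[(D_n^c)^2]}{h_n-1}\to\E\Bigl[\binom{D^p}2\Bigr]. \]
In particular, $\binom{\deg(V_n)}2$ is uniformly integrable. By Theorem~\ref{thm:approx}(ii) with $r=0$, the fraction of individuals of degree at most $K$ concentrates around its mean, for each $K\ge1$. Truncating at $K$ and applying Markov's inequality to the remainder, we obtain
\[ \frac1{N_n}\sum_v\binom{\deg(v)}2\toinp\E\Bigl[\binom{D^p}2\Bigr]. \]

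\emph{The numerator.} Every triangle of $C_n$ gives a triangle of $\RIGC_n$. These contribute $h_n\E[\Lambda_n^c]$ to $3\Delta_n$. Since $\Lambda_n^c\le(D_n^c)^2$, we have $\E[\Lambda_n^c]\to\E[\Lambda^c]$.

Any other triangle comes from a subgraph $F$ of $C_n$ with three edges that is not a triangle. Let $2k$ be the number of vertices of odd degree in $F$. In a closed walk all degrees are even, so these $2k$ roles can be split into $k$ pairs, each taken by a single individual. For a given splitting, this has probability at most
\[ \frac{S_n^k}{h_n(h_n-1)\cdots(h_n-2k+1)}=O(h_n^{-k}). \]
There are four possibilities for $F$.
\begin{itemize}
\item Three disjoint edges: $k=3$, and there are $O(h_n^3)$ such subgraphs.
\item A path with two edges and a disjoint edge: $k=2$, and there are $O(h_n^2)$.
\item A star: $k=2$, and there are at most $\sum_jd_j^3\le(\sum_jd_j^2)^{3/2}=O(h_n^{3/2})$.
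\item A path with three edges: $k=1$, and there are at most $\sum_{\{i,j\}}d_id_j\le\frac12\sum_jd_j^3=O(h_n^{3/2})$, where the first sum is over the edges of $C_n$.
\end{itemize}
So the expected number of other triangles is $O(h_n^{1/2})$. Hence $3\Delta_n/N_n\toinp\E[D^\ell]\E[\Lambda^c]$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:overlap}]
There are $S_n/2$ unordered pairs of distinct tokens with a common holder. Call such a pair \emph{bad} if both tokens are sent to the same community, or if another such pair is sent to the same two communities. Let $R_n$ be the number of bad pairs. The remaining pairs give distinct elements of $\mathcal L_1\setminus\mathcal L_2$, and every element of $\mathcal L_1$ comes from some pair. Thus
\[ S_n/2-R_n\le|\mathcal L_1|-|\mathcal L_2|\le|\mathcal L_1|\le S_n/2. \]
It suffices to show that $\E[R_n]=o(S_n)$.

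Fix a pair, and let $i_0$ and $j_0$ be its roles, lying in communities $a$ and $b$. Let $\eta_K$ be the supremum over $n$ of the probability that a uniform role lies in a community of size greater than $K$. Then $\P(\max\{|a|,|b|\}>K)\le2\eta_K$ and $\P(a=b,\,|a|\le K)\le K/(h_n-1)$.

Otherwise, the pair is bad only if some roles $i\in a$ and $j\in b$ with $(i,j)\ne(i_0,j_0)$ are taken by one individual. There are at most $K^2$ choices of $(i,j)$. Say that $j\ne j_0$, and reveal the token of $i$ before that of $j$. The two tokens have the same holder with probability at most $\max_vd_v^\ell/(h_n-3)$. Therefore
\[ \frac{\E[R_n]}{S_n/2}\le2\eta_K+\frac K{h_n-1}+\frac{K^2\max_vd_v^\ell}{h_n-3}. \]
Letting $n\to\infty$ and then $K\to\infty$ completes the proof.
\end{proof}

\end{document}
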